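\documentclass[nofootinbib,onecolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}

\begin{document}

\title{On the compatibility of quantum instruments with compressed outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parallel compatibility of two quantum instruments implies the compatibility of the measurements and channels that they induce. More generally, it survives any compression of an output into a smaller quantum system and an unlimited classical record. We show that all of these conditions together do not imply parallel compatibility, even approximately. First, for a qubit input and any two output dimensions $D_1,D_2\ge2$, not both equal to two, we construct incompatible instruments that become compatible whenever either output loses a single dimension. Second, for every $\varepsilon>0$ we find an instrument whose incompatibility robustness with itself is within $\varepsilon$ of the maximum, and which is compatible with every version of itself that has lost $O(\log 1/\varepsilon)$ output qubits. Its input has $O(\log 1/\varepsilon)$ qubits, its output can be arbitrarily large, and all measurements performed after it are jointly measurable. Both logarithmic orders are optimal. Hence, no memory size that depends only on the input dimension suffices to preserve incompatibility.
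\end{abstract}

\maketitle

\section{Introduction}

Quantum devices are incompatible when no single device can deliver all of their outputs from one copy of the input \cite{HMZ}. For measurements this expresses the limits of joint measurability, and for channels it expresses the limits of cloning \cite{HM}. For instruments, which have both a classical and a quantum output, Mitra and Farkas proposed the notion of \emph{parallel} compatibility \cite{MF1}. Their main theorem ties it to the older notions. In particular, parallelly compatible instruments induce compatible measurements and compatible channels, and the measurement of each is compatible with the channel of the other.

It is natural to ask for a converse. Lepp\"aj\"arvi and Sedl\'ak showed that compatibility of the induced measurements and channels is not sufficient \cite{LS}. The robustness of a pair of instruments is known to lie between that of the induced devices and the universal maximum, which is one \cite{MF2}. However, passing to the induced devices is a crude way of simplifying an instrument. One may instead measure its quantum output, or compress that output into an $r$-dimensional memory and a classical record. Every such \emph{reduction} gives a further necessary condition for compatibility. Since an instrument only carries information about a $d$-dimensional input, one might expect these conditions to become sufficient once $r$ is large compared with $d$, or at least to detect strong incompatibility.

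In this work, we show that both expectations are false. Theorem~\ref{th:exact} shows that, already for a qubit input, the conditions remain insufficient until $r$ reaches the full output dimension. Theorem~\ref{th:robust} shows that they miss almost maximal incompatibility, for any number of instruments, even if the memory holds all but a fixed number of the output qubits. In both theorems the induced measurements and channels are constant, and one of the instruments is left uncompressed. As a by-product, we find that an incompatibility-breaking channel \cite{IB} can be almost maximally incompatible with itself.

To our knowledge these results are new, but several related phenomena are known. Measurements on the outputs do not determine the post-processing order of quantum statistical models \cite{Buscemi,Matsumoto}, which is an analogue of the case $r=1$. There are incompatible measurements that become compatible on every proper subspace of the \emph{input} \cite{Uola}, and Ref.~\cite{Kim} studies a different notion of compatibility, in which the \emph{parent} device has a bounded memory. Closest in spirit to Theorem~\ref{th:robust} are the data-hiding properties of random states \cite{HLW}, and the recent random states of Wolff \emph{et al.}, whose mutual information is not preserved by any compression to a small quantum system and a classical record \cite{Wolff}. We also use a random state. An entropic estimate does not provide a joint instrument, however, and our main task is to construct one with exactly the required marginals.

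Sec.~\ref{sec:pre} fixes the notation and states the tools that we use. Sec.~\ref{sec:def} defines reductions. Sec.~\ref{sec:exact} treats the loss of one dimension, and Sec.~\ref{sec:robust} treats almost maximal incompatibility. Sec.~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

All Hilbert spaces are finite dimensional and all outcome sets are finite. We omit tensor factors of the identity $\Id$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$.

\subsection{Quantum instruments}

An instrument with input $A$ and output $B$ is a family $\cI=\{\Phi_x\}$ of completely positive maps whose sum preserves the trace. We write $d=\dim A$ and $D=\dim B$. We describe $\cI$ by its Choi operators
\begin{equation}
J_x=\sum_{i,j}\ket{i}\!\bra{j}\otimes\Phi_x(\ket{i}\!\bra{j}),
\end{equation}
which are characterised by $J_x\ge0$ and $\sum_x\tr_BJ_x=\Id_A$. Channels are the instruments with one outcome, and measurements are those with $D=1$. The instrument $\cI$ \emph{induces} the measurement $\{\Phi_x^*(\Id)\}$ and the channel $\sum_x\Phi_x$.

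The depolarising channel $\cD_\lambda(\rho)=\lambda\rho+(1-\lambda)\tr(\rho)\Id/d$ has the Choi operator $\lambda\ket{\varphi}\!\bra{\varphi}+(1-\lambda)\Id/d$, where $\ket{\varphi}=\sum_i\ket{ii}$.

A \emph{post-processing} of $\cI$ is an instrument $\{\sum_x\Lambda^x_y\circ\Phi_x\}_y$, where $\{\Lambda^x_y\}_y$ is an instrument for each $x$. This relation is transitive. Two instruments are \emph{equivalent} if each is a post-processing of the other.

\subsection{Parallel compatibility and robustness}

Consider instruments $\cI_1,\dots,\cI_n$ with input $A$, outputs $B_i$ and Choi operators $J^i_{x_i}$. A joint instrument has output $B_1\cdots B_n$ and outcomes $(x_1,\dots,x_n)$. Its $i$th marginal is obtained by discarding everything except $x_i$ and $B_i$. The instruments are \emph{(parallelly) compatible} if they are the marginals of a joint instrument \cite{MF1}.

The generalised \emph{robustness} $R(\cI_1,\dots,\cI_n)$ is the least $R\ge0$ for which some joint instrument has marginal Choi operators that dominate $J^i_{x_i}/(1+R)$ for all $i$ and $x_i$. This is the definition of Ref.~\cite{MF2}, with the noise instruments eliminated. It vanishes exactly on compatible instruments. Running one instrument chosen uniformly at random shows that
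\begin{equation}
R(\cI_1,\dots,\cI_n)\le n-1 .
\end{equation}

\begin{observation}[Ref.~\cite{MF2}]\label{obs:mono}
Post-processing preserves compatibility and does not increase $R$. Indeed, the post-processings can be applied to the separate outputs of a joint instrument.
\end{observation}

\subsection{Gaussian matrices}

A \emph{Gaussian matrix} has independent standard complex Gaussian entries, with $\E|g|^2=1$. In Sec.~\ref{sec:robust} we use three known facts. The first two can be found in Refs.~\cite{AS,HT2}.

(G1) Let $G$ be a $k\times l$ Gaussian matrix, where $k,l\to\infty$ with a fixed ratio $k/l>1$. Its extreme singular values are $(1+o(1))(\sqrt k\pm\sqrt l)$ with probability tending to one, and $\E\|G\|^2=(1+o(1))(\sqrt k+\sqrt l)^2$.

(G2) If $f$ is $L$-Lipschitz for $\|\cdot\|_2$, then $\Pr[f(G)>\E f(G)+a]\le e^{-a^2/L^2}$ for $a>0$.

(G3) Let $Y_j$ be independent $D\times D$ Gaussian matrices. Let $a_j$ be $l\times k$ matrices with $\sum_ja_j^\dagger a_j\le\nu\Id$ and $\sum_ja_ja_j^\dagger\le\nu\Id$, and put $S=\sum_ja_j\otimes Y_j$. Haagerup and Thorbj{\o}rnsen \cite[Theorem~3.3]{HT1} proved that
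\begin{equation}
\E\exp\Big(\frac{\tau S^\dagger S}{\nu D}\Big)\le e^{4\tau+4\tau^2/D}\,\Id\qquad(0\le\tau\le D/2).
\end{equation}
Taking the trace at $\tau=D/8$ and using Jensen's inequality gives $\E\|S\|^2\le5\nu D$ whenever $D\ge16\ln(kD)$.

\section{Compatibility after compression}

\subsection{Definitions and concepts}\label{sec:def}

\begin{definition}[Reduction]
An $r$-reduction of an instrument is a post-processing whose quantum output has dimension at most $r$. The number of outcomes is unrestricted. A reduction is proper if its output dimension is smaller than that of the instrument.
\end{definition}

The $1$-reductions of $\cI$ are the measurements that begin by running $\cI$, and the induced measurement is one of them. By Observation~\ref{obs:mono}, if $\cI_1$ and $\cI_2$ are compatible, then each is compatible with every reduction of the other. This is the implication whose converse we study.

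\begin{observation}\label{obs:form}
Every $r$-reduction of a channel with Choi operator $J$ is a post-processing of an instrument with Choi operators
\begin{equation}\label{eq:form}
E_\alpha^{1/2}JE_\alpha^{1/2},\qquad E_\alpha\ge0,\quad\sum_\alpha E_\alpha=\Id_B,\quad\rank E_\alpha\le r .
\end{equation}
To see this, list all Kraus operators $K_\alpha$ of the post-processing and write $K_\alpha=U_\alpha E_\alpha^{1/2}$ in polar form. Given $\alpha$, apply the partial isometry $U_\alpha$ and report the outcome to which $K_\alpha$ belongs.
\end{observation}

The quantum one-time pad \cite{pad} allows us to work with channels throughout.

\begin{example}[Padded channels]\label{ex:pad}
Let $U_1,\dots,U_{D^2}$ be the Weyl unitaries on the output of a channel $\Phi$. The instrument $\{U_x\Phi(\cdot)U_x^\dagger/D^2\}_x$ is equivalent to $\Phi$, because $U_x$ can be undone given $x$. It therefore has the same reductions, compatibility relations and robustness as $\Phi$. Its induced measurement is $\{\Id/D^2\}$ and its induced channel is $\rho\mapsto\Id/D$. Both are constant, and so they are compatible with every device.
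\end{example}

\subsection{Losing one dimension}\label{sec:exact}

In this section the outputs are $B$ and $C$, of dimensions $D_1$ and $D_2$. We call an operator on $ABC$ \emph{two-body} if it has the form $Z_{AB}+Y_{AC}$. Positive two-body operators play the role of incompatibility witnesses \cite{CHMT}. Our first step shows that a witness can be tight after a proper reduction only if it has a non-trivial commutant on the reduced output.

\begin{proposition}\label{prop:crit}
Let $\Omega$ be the Choi operator of a channel from $A$ to $BC$, with positive definite marginals $J_1=\tr_C\Omega$ and $J_2=\tr_B\Omega$. Suppose that for every non-zero two-body $H\ge0$ with $H\Omega=0$, the only operators on $B$ or on $C$ that commute with $H$ are scalars. Then in every pair of channels sufficiently close to $(J_1,J_2)$, each channel is compatible with all proper reductions of the other.
\end{proposition}

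\begin{proof}
Suppose not. By symmetry, we may take a sequence of pairs $(J_1',J_2')$ converging to $(J_1,J_2)$ such that $J_2'$ is incompatible with an instrument $\{E_\alpha^{1/2}J_1'E_\alpha^{1/2}\}$ as in Eq.~\eqref{eq:form}, with all $E_\alpha$ singular.

The marginals of arbitrary families of positive operators on $ABC$ form a closed convex cone. Separation from this cone gives Hermitian operators $Z'_\alpha$ on $AB$ and $Y$ on $AC$ such that
\begin{equation}
Z'_\alpha+Y\ge0,\qquad\sum_\alpha\tr(Z'_\alpha E_\alpha^{1/2}J'_1E_\alpha^{1/2})+\tr(YJ'_2)<0 .
\end{equation}
Moving an operator on $A$ from $Y$ to every $Z'_\alpha$ changes neither condition, so we may assume $\tr_CY=0$. Put $Z_\alpha=E_\alpha^{1/2}Z'_\alpha E_\alpha^{1/2}$ and $Z=\sum_\alpha Z_\alpha$. Then
\begin{equation}\label{eq:wit}
H_\alpha:=Z_\alpha+E_\alpha Y\ge0,\qquad H:=\sum_\alpha H_\alpha=Z+Y,\qquad\tr(ZJ_1')+\tr(YJ_2')<0 .
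\end{equation}
Since $H$ determines $Z=\tr_CH/D_2$ and $Y$, it is non-zero, and we normalise it to $\tr H=1$.

Apply Carath\'eodory's theorem for cones to $(Z,\Id)=\sum_\alpha(Z_\alpha,E_\alpha)$. After rescaling the terms, we may assume that their number depends only on the dimensions. All operators in Eq.~\eqref{eq:wit} are bounded along the sequence, since $0\le H_\alpha\le H$, $0\le E_\alpha\le\Id$ and $Z_\alpha=\tr_CH_\alpha/D_2$. We pass to the limit along a subsequence and keep the notation. Each $E_\alpha$ is still singular, $\tr H=1$, and $\tr(H\Omega)\le0$.

Positivity now forces $H_\alpha\Omega=0$ for all $\alpha$, and $H\Omega=0$. Therefore
\begin{equation}
0=\tr_C[(H_\alpha-E_\alpha H)\Omega]=(Z_\alpha-E_\alpha Z)J_1 .
\end{equation}
As $J_1$ is invertible, $E_\alpha Z=Z_\alpha$ is Hermitian. Hence $E_\alpha$ commutes with $Z$, and so with $H$. By assumption it is a scalar, and being singular it is zero. This contradicts $\sum_\alpha E_\alpha=\Id$.
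\end{proof}

We now construct such an $\Omega$. Let $A$, $B$ and $C$ carry the spins $1/2$, $p/2$ and $q/2$, where $p\ge q\ge1$ and $p\ge2$. Write $u,v,w$ for the three lowering operators and $1$ for the product of the three highest-weight states. The vectors of $ABC$ are then polynomials in $u,v,w$, subject to $u^2=v^{p+1}=w^{q+1}=0$. Distinct monomials are orthogonal, and
\begin{equation}
\|u\|^2=1,\qquad\|v\|^2=\|uv\|^2=p,\qquad\|v^2\|^2=2p(p-1).
\end{equation}
The same formulas hold for $w$, with $q$ in place of $p$. The total lowering operator is multiplication by $S_-=u+v+w$. Set
\begin{equation}
\xi=xu+yv+zw,\qquad y=2,\quad z=1,\quad x=-py-qz .
\end{equation}
This vector is orthogonal to $u+v+w$, so it is a highest-weight vector. It generates the irreducible subspace $\cK=\mathrm{span}\{S_-^k\xi:0\le k<p+q\}$.

Let $\Pi_1$ and $\Pi_2$ project onto the lower total spin in $AB$ and in $AC$. In degree one they project onto $f_1=v-pu$ and $f_2=w-qu$, respectively. We have
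\begin{equation}\label{eq:Pi}
\xi=yf_1+zf_2,\qquad\Pi_1\xi=\frac{y-x}{p+1}f_1,\qquad\Pi_2\xi=\frac{z-x}{q+1}f_2 .
\end{equation}
Up to a scalar, there is thus exactly one combination of $\Id,\Pi_1,\Pi_2$ that annihilates $\cK$, namely
\begin{equation}
H_0=\Id-a_1\Pi_1-a_2\Pi_2,\qquad a_1=\frac{(p+1)y}{y-x}>0,\quad a_2=\frac{(q+1)z}{z-x}>0 .
\end{equation}

\begin{proposition}\label{prop:spin}
We have $H_0\ge0$. Every Hermitian two-body operator that annihilates $\cK$ is a multiple of $H_0$.
\end{proposition}

\begin{proof}
For positivity we use the sign argument of Lieb and Mattis \cite{LM}. In the degree-$k$ subspace of $AB$, the operator $\Pi_1$ projects onto the orthogonal complement of $(u+v)^k$. Its matrix in the basis of normalised monomials therefore has non-negative entries once we replace $u$ by $-u$. The same holds for $\Pi_2$.

For $0\le k<p+q$, the coefficients of the monomials $v^iw^j$ in $S_-^k\xi$ are positive, and the coefficient of $uv^iw^j$ is $\binom ki(x+iy+jz)<0$. In each degree $1,\dots,p+q$, the non-negative matrix $a_1\Pi_1+a_2\Pi_2$ thus has a strictly positive eigenvector with eigenvalue one. By the Perron--Frobenius theorem its spectral radius is one. It vanishes in the two remaining degrees, and so $H_0\ge0$.

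For uniqueness, consider the complex space of two-body operators $L$ with $L\cK=L^\dagger\cK=0$. It is invariant under conjugation by $\mathrm{SU}(2)$. Its invariant elements are combinations of $\Id,\Pi_1,\Pi_2$, and hence multiples of $H_0$. It remains to show that any lowest-weight element $L$ of spin $\ell\ge1$ vanishes. Such an $L$ commutes with $S_-$, raises the degree by the integer $\ell$, and has range orthogonal to $\cK$.

Write $L=L_1+L_2$, where $L_1=\tr_CL/(q+1)$ acts on $AB$ and $L_2$ acts on $AC$. The partial trace is equivariant, so both terms raise the degree by $\ell$, and they commute with $u+v$ and $u+w$, respectively. Define
\begin{equation}
F=L(1),\qquad g_i=L_i(u)-uL_i(1).
\end{equation}
The $g_i$ have degree at least two. Thus every monomial of $g_1$ contains $v$ but not $w$, and every monomial of $g_2$ contains $w$ but not $v$. The commutation relations give $L_1(v)=vL_1(1)-g_1$ and $L_2(w)=wL_2(1)-g_2$, whence
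\begin{equation}\label{eq:Lxi}
0=L\xi=\xi F+(x-y)g_1+(x-z)g_2,\qquad L(u)=uF+g_1+g_2 .
\end{equation}

It suffices to prove $F=0$. Indeed, Eq.~\eqref{eq:Lxi} then gives $g_1=g_2=0$. The vectors $1$ and $u$ generate $AB$ under $u+v$, so $L_1$ is multiplication by $L_1(1)$. Likewise $L_2$ is multiplication by $L_2(1)$, and $L$ is multiplication by $F=0$.

No monomial of $F$ contains $vw$, and by Eq.~\eqref{eq:Lxi} the same is true of $\xi F$. This forces
\begin{equation}
F=F_0(u)+h(u)(yv-zw)
\end{equation}
for polynomials $F_0$ and $h$ in $u$ alone. As $u^2=0$, we get $F=0$ for $\ell\ge3$.

For $\ell=2$ we have $F=hu(yv-zw)$ with a constant $h$, and
\begin{equation}
0=\braket{S_-\xi|F}=h[py(x+y)-qz(x+z)]=h[q(q-1)z^2-p(p-1)y^2].
\end{equation}
The last bracket is negative for our parameters, so $h=0$.

For $\ell=1$ we have $F=\gamma u+h(yv-zw)$ with constants $\gamma$ and $h$, and
\begin{equation}\label{eq:first}
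0=\braket{\xi|F}=\gamma x+h(py^2-qz^2).
\end{equation}
Solving Eq.~\eqref{eq:Lxi} for $g_1$ and $g_2$ yields
\begin{equation}
L(u)=\frac{y}{y-x}\big[(\gamma+hy)uv+hyv^2\big]+\frac{z}{z-x}\big[(\gamma-hz)uw-hzw^2\big].
\end{equation}
Consequently,
\begin{align}
0=\braket{S_-\xi|L(u)}
&=-\gamma x-h(py^2-qz^2)+\frac{2py(\gamma x+hpy^2)}{y-x}+\frac{2qz(\gamma x-hqz^2)}{z-x}\nonumber\\
&=2hpqyz\,\frac{(z-y)(y+z-x)}{(y-x)(z-x)},
\end{align}
where the second line uses Eq.~\eqref{eq:first}. Hence $h=0$, and then $\gamma=0$.
\end{proof}

\begin{theorem}\label{th:exact}
Let $d,D_1,D_2\ge2$ with $(D_1,D_2)\ne(2,2)$. There are instruments $\cI_1$ and $\cI_2$, with input dimension $d$ and output dimensions $D_1$ and $D_2$, that have the following properties.

1.~They are incompatible.

2.~Their induced measurements and channels are constant.

3.~Each is compatible with every proper reduction of the other.
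\end{theorem}

\begin{proof}
We may assume $D_1\ge D_2$. Take first $d=2$, and let $p=D_1-1$ and $q=D_2-1$. Let $\Omega$ be the projection onto $\cK$, scaled to have trace two. By rotation invariance $\tr_{BC}\Omega=\Id_A$, so $\Omega$ defines a channel. Each marginal $J_i$ is a combination of $\Pi_i$ and $\Id-\Pi_i$. Both coefficients are positive, because $\Pi_i\xi$ is neither $0$ nor $\xi$ by Eq.~\eqref{eq:Pi}.

An operator on $B$ that commutes with $H_0$ commutes with $\Pi_1$, which is a non-constant affine function of $\vec S_A\cdot\vec S_B$. It therefore commutes with all components of $\vec S_B$ and is a scalar. The same holds on $C$. In view of Proposition~\ref{prop:spin}, the hypotheses of Proposition~\ref{prop:crit} are satisfied.

Now replace $J_1$ by $J_1'=(1-\tau)J_1+2\tau\Pi_1/p$, which is again the Choi operator of a channel. For small $\tau>0$, the pair $(J_1',J_2)$ satisfies statement 3. If it had a joint channel $\Omega'$, then
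\begin{equation}
\tr(H_0\Omega')=\tr[H_0(\Omega'-\Omega)]=-a_1\tau[2-\tr(\Pi_1J_1)]<0,
\end{equation}
contradicting $H_0\ge0$. This proves statement 1.

For $d>2$, precede both channels by a channel from $\mathbb C^d$ to $\mathbb C^2$ that acts as the identity on a qubit subspace. This preserves statements 1 and 3. Finally, pad both channels as in Example~\ref{ex:pad} to obtain statement 2.
\end{proof}

The loss of dimension cannot be made smaller, since an instrument is a $D$-reduction of itself.

\subsection{Losing a fixed number of qubits}\label{sec:robust}

The instruments of Theorem~\ref{th:exact} lie close to compatible ones. We now show that reductions also miss almost maximal incompatibility. Throughout this section, $d$ exceeds a sufficiently large universal constant, and
\begin{equation}
\theta=d^{-1/14},\qquad b=d^{-2/3},\qquad\lambda=\frac{1-\theta}{1+5\theta}.
\end{equation}
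Since $b\sqrt d=d^{-1/6}$ and $\theta^2=d^{-1/7}$, we may assume
\begin{equation}\label{eq:par}
b\sqrt d\le\theta^2/64,\qquad\theta\le1-\lambda\le6\theta .
\end{equation}

We start with a channel whose Choi operator has a small support, but looks almost constant on every small subspace of the output.

\begin{proposition}\label{prop:random}
For all $D$ sufficiently large in terms of $d$, there is an operator $\Gamma\ge0$ on $AB$ with $\tr_B\Gamma=D\,\Id_A$ such that
\begin{equation}\label{eq:flat}
\|Q(\Gamma-\Id)Q\|_2^2\le b\rank Q
\end{equation}
for all projections $Q$ on $B$ of rank at most $D/d^2$. Moreover, if $B'$ is a copy of $B$, the support projection $P$ of $\Gamma$ satisfies
\begin{equation}\label{eq:overlap}
\|P_{AB}P_{AB'}\|\le60\,\theta .
\end{equation}
\end{proposition}

\begin{proof}
Let $m=\lceil d^{6/7}\rceil$, $t=m/d$ and $s=mD$, so that $\theta^2\le t\le2\theta^2$. Let $G:\mathbb C^s\to AB$ be Gaussian and put $\Gamma_0=GG^\dagger/s$. We keep $d$ fixed and let $D\to\infty$. By (G1), with probability tending to one,
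\begin{equation}\label{eq:sing}
\tfrac12dD\,\Id\le G^\dagger G\le2dD\,\Id,\qquad\text{and hence}\qquad\|\Gamma_0\|\le2/t .
\end{equation}

We first bound the compressions. For an isometry $V:\mathbb C^k\to B$ with $1\le k\le D/d^2$, let
\begin{equation}
f_V=\|(V^\dagger\Gamma_0V)^{1/2}-\Id\|_2 .
\end{equation}
This is the Euclidean distance between the singular values of $V^\dagger G/\sqrt s$ and $(1,\dots,1)$. By Mirsky's inequality it is a $1$-Lipschitz function of that matrix, and hence an $s^{-1/2}$-Lipschitz function of $G$. Each entry of $V^\dagger\Gamma_0V$ has variance $1/s$, so
\begin{equation}
\E f_V\le\big(\E\|V^\dagger\Gamma_0V-\Id\|_2^2\big)^{1/2}=dk/\sqrt s\le\sqrt{k/m}.
\end{equation}
By (G2), the probability that $f_V>(1+\sqrt{3\ln(3d)})\sqrt{k/m}$ is at most $(3d)^{-3Dk}$.

By the volume bound, the isometries have a $1/d$-net in operator norm with at most $(3d)^{2Dk}$ points. Since $\sum_{k\ge1}(3d)^{-Dk}\to0$, the bound on $f_V$ holds on all of these nets with probability tending to one. Under Eq.~\eqref{eq:sing}, passing from $V$ to the nearest point of the net changes $f_V$ by at most $\sqrt{dk}\,\|\Gamma_0\|^{1/2}/d\le\sqrt{2k/m}$. For large $d$ we thus have $f_V\le2\sqrt{k\ln d/m}$ for every $V$, and
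\begin{equation}\label{eq:flat0}
\|V^\dagger\Gamma_0V-\Id\|_2^2\le(1+\sqrt{2/t})^2f_V^2\le\frac{16k\ln d}{t^2d}\le16k\,d^{-5/7}\ln d\le\frac{bk}4 .
\end{equation}

Next we bound the overlap, by combining decoupling with (G3) in the manner of Pisier \cite{Pisier}. Write $G=\sum_i\ket i_A\otimes G_i$, and define $\beta(X,Y)=\sum_iX_i^\dagger\otimes Y_i$ for matrices of this shape. The support projection of $\Gamma_0$ is $P^0=G(G^\dagger G)^{-1}G^\dagger$, so Eq.~\eqref{eq:sing} gives
\begin{equation}\label{eq:PP}
\|P^0_{AB}P^0_{AB'}\|\le\frac{2}{dD}\|\beta(G,G)\| .
\end{equation}
The mean of $\beta(G,G)$ is $d$ times the flip operator. For independent Gaussian $X$ and $Y$, the matrices $G_\pm=(X\pm Y)/\sqrt2$ are independent and Gaussian, and
\begin{equation}
\beta(G_+,G_+)-\beta(G_-,G_-)=\beta(X,Y)+\beta(Y,X).
\end{equation}
Jensen's inequality therefore gives $\E\|\beta(G,G)\|\le d+2\E\|\beta(X,Y)\|$.

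Split $Y_i=\sum_{e=1}^m\bra e\otimes Y_{ie}$ into $D\times D$ blocks. Conditionally on $X$, apply (G3) with the coefficients $X_i^\dagger\otimes\bra e$ and with
\begin{equation}
\nu=m\|X\|^2+\Big\|\sum_iX_iX_i^\dagger\Big\| .
\end{equation}
By (G1), $\E\nu\le4mdD$ for large $D$. Hence $\E\|\beta(X,Y)\|^2\le20mdD^2$ and $\E\|\beta(G,G)\|\le10\sqrt t\,dD$. By Markov's inequality, the right-hand side of Eq.~\eqref{eq:PP} is at most $40\sqrt t<57\theta$ with probability at least $1/2$.

Finally, we normalise. The operator $a=\tr_B\Gamma_0/D$ tends to $\Id_A$ in probability, by the law of large numbers. Replace $G$ by $a^{-1/2}G$, which gives $\Gamma=a^{-1/2}\Gamma_0a^{-1/2}$. Under Eq.~\eqref{eq:sing}, this changes $\Gamma_0$ and $P^0$ by $o(1)$ in operator norm. It thus changes $\|V^\dagger\Gamma_0V-\Id\|_2$ by $o(1)\sqrt{dk}$, uniformly in $V$. For large $D$, all the required bounds hold together with positive probability.
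\end{proof}

The next step turns Eq.~\eqref{eq:flat} into an operator inequality, with no loss depending on the dimension of the subspace.

\begin{proposition}\label{prop:fact}
Let $\Gamma\ge0$ act on $AS$ and satisfy Eq.~\eqref{eq:flat} for every projection $Q$ on $S$. Then there are operators $T$ and $N\ge0$ on $AS$ such that
\begin{equation}\label{eq:fact}
\Gamma=(\Id+T)(\Id+T)^\dagger+N,\qquad\tr_A(TT^\dagger+N)\le2b\,\Id_S .
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ range over the compact convex set defined by $WW^\dagger\le\Gamma$. Put $T=W-\Id$ and $N=\Gamma-WW^\dagger$. Then $TT^\dagger+N=\Gamma+\Id-W-W^\dagger$ is affine in $W$. By the minimax theorem, it suffices to find for each state $\sigma$ on $S$ some $W$ with $\tr[\sigma(TT^\dagger+N)]\le2b$. By compactness, we may assume $\sigma>0$.

We use the operator that attains the fidelity \cite{FC},
\begin{equation}
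M=\sigma^{-1/2}(\sigma\Gamma\sigma)^{1/2}\sigma^{-1/2}\ge0,\qquad M\sigma M=\sigma^{1/2}\Gamma\sigma^{1/2},
\end{equation}
and take $W=\sigma^{-1/2}M\sigma^{1/2}$. Then $N=0$. With $K=M-\Id$, the quantity to be bounded is $\kappa=\tr(\sigma K^2)$. Writing $\Delta=\Gamma-\Id$, we have $\sigma^{1/2}\Delta\sigma^{1/2}=K\sigma+\sigma K+K\sigma K$. Since $K\ge-\Id$,
\begin{equation}\label{eq:kappa}
\tr(\sigma^{1/2}\Delta\sigma^{1/2}K)=2\kappa+\tr(\sigma K^3)\ge\kappa .
\end{equation}

Let $\mu_i$ be the eigenvalues of $\sigma$. Let $\Delta_{ij}$ and $K_{ij}$ be the blocks of $\Delta$ and $K$ in an eigenbasis of $\sigma$; these are operators on $A$. Then $\kappa=\frac12\sum_{i,j}(\mu_i+\mu_j)\|K_{ij}\|_2^2$. Applying the Cauchy--Schwarz inequality to the left-hand side of Eq.~\eqref{eq:kappa} gives
\begin{equation}
\kappa\le\sum_{i,j}\frac{2\mu_i\mu_j}{\mu_i+\mu_j}\|\Delta_{ij}\|_2^2\le2\sum_{i,j}\min(\mu_i,\mu_j)\|\Delta_{ij}\|_2^2=2\int_0^\infty\|Q_\mu\Delta Q_\mu\|_2^2\,\mathrm d\mu,
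\end{equation}
where $Q_\mu$ is the spectral projection of $\sigma$ for the eigenvalues above $\mu$. By Eq.~\eqref{eq:flat}, this is at most $2b\int_0^\infty\rank Q_\mu\,\mathrm d\mu=2b$.
\end{proof}

Fix $\Gamma$ as in Proposition~\ref{prop:random}, and let $\Phi$ be the channel with Choi operator
\begin{equation}
[\lambda\Gamma+(1-\lambda)\Id]/D .
\end{equation}
Its reductions can be implemented while the input is passed on almost undisturbed.

\begin{proposition}\label{prop:gentle}
The channel $\Phi$ has the following properties.

1.~Every $(D/d^2)$-reduction of $\Phi$ is compatible with $\cD_\lambda$.

2.~All $\sqrt d$-reductions of $\Phi$ are post-processings of one measurement, which is compatible with $\cD_\lambda$.
\end{proposition}

\begin{proof}
We may assume $D/d^2\ge\sqrt d$. It suffices to treat the instruments in Eq.~\eqref{eq:form}. Let $S_\alpha$ be the support of $E_\alpha$, and let $\Gamma_\alpha$ be the compression of $\Gamma$ to $AS_\alpha$. Put
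\begin{equation}
S=\bigoplus_\alpha S_\alpha,\qquad\sigma=\bigoplus_\alpha E_\alpha/D,\qquad\hat\Gamma=\bigoplus_\alpha\Gamma_\alpha .
\end{equation}
Then $\sigma$ is a state and $\tr_S(\sigma\hat\Gamma)=\Id_A$. The instrument is equivalent to the channel from $A$ to $S$ with Choi operator
\begin{equation}\label{eq:target}
\sigma^{1/2}[\lambda\hat\Gamma+(1-\lambda)\Id]\sigma^{1/2}.
\end{equation}

We start with statement 1. Apply Proposition~\ref{prop:fact} to each $\Gamma_\alpha$ and take direct sums. This gives $T$ and $N$ that satisfy Eq.~\eqref{eq:fact} for $\hat\Gamma$.

Expand $T=\sum_jx_j\otimes t_j$, where the $x_j$ form a Hilbert--Schmidt orthonormal basis of the operators on $A$. After a unitary change of this basis, $\tr(\sigma t_jt_l^\dagger)=\gamma_j\delta_{jl}$ with $\gamma_1\ge\gamma_2\ge\dots$. We have $\sum_jt_jt_j^\dagger=\tr_ATT^\dagger\le2b\,\Id$, and hence $\sum_j\gamma_j\le2b$. Split $T=T_0+T_1$, where $T_0$ contains the terms with $j\le\sqrt d$. The Cauchy--Schwarz inequality, $\|x_j\|\le1$ and Eq.~\eqref{eq:par} give
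\begin{equation}\label{eq:split}
T_0T_0^\dagger\le2b\sqrt d\,\Id\le\theta^2\Id,\qquad\gamma_j\le\frac{2b}{\sqrt d}\le\frac{\theta^2}d\quad\text{for }j>\sqrt d .
\end{equation}
The two parts are small in different senses. We absorb $T_0$ in the noise of $\Phi$, and $T_1$ in the noise of $\cD_\lambda$.

Let $C$ be a copy of $A$, put $W_1=\Id+T_1$, and define
\begin{equation}
\Omega=(1-\theta)^2\,\sigma^{1/2}W_1\big(\ket\varphi\!\bra\varphi_{AC}\otimes\Id_S\big)W_1^\dagger\sigma^{1/2}\ge0 .
\end{equation}
We use three times the inequality
\begin{equation}
(X+Y)(X+Y)^\dagger\le\frac{XX^\dagger}{1-\theta}+\frac{YY^\dagger}\theta .
\end{equation}
Applied to $W_1=(\Id+T)-T_0$, it gives
\begin{equation}
\tr_C\Omega\le J_S:=\sigma^{1/2}[(1-\theta)\hat\Gamma+\theta\Id]\sigma^{1/2}.
\end{equation}
Applied to the two terms that $W_1=\Id+T_1$ contributes to $\Omega$, it gives
\begin{equation}
\tr_S\Omega\le(1-\theta)\ket\varphi\!\bra\varphi+\frac1\theta\sum_{j>\sqrt d}\gamma_j\,x_j\ket\varphi\!\bra\varphi x_j^\dagger\le J_C:=(1-\theta)\ket\varphi\!\bra\varphi+\frac\theta d\Id,
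\end{equation}
because the vectors $x_j\ket\varphi$ are orthonormal. Applied to $\Id+T=W_1+T_0$, it gives $W_1W_1^\dagger\ge(1-\theta)(\hat\Gamma-N-\theta\Id)$. The positive operator $\tr_S(\sigma N)$ has trace at most $2b\le\theta$, and so
\begin{equation}
\tr_{SC}\Omega\ge(1-\theta)^3(1-2\theta)\Id_A\ge(1-5\theta)\Id_A .
\end{equation}

Let $e=\Id_A-\tr_{SC}\Omega$. By the last three bounds, the operator
\begin{equation}
\Omega'=\Omega+(J_S-\tr_C\Omega)\otimes\frac{\Id_C}d+(J_C-\tr_S\Omega)\otimes\sigma+(5\theta\Id_A-e)\otimes\sigma\otimes\frac{\Id_C}d
\end{equation}
is positive. Both $J_S-\tr_C\Omega$ and $J_C-\tr_S\Omega$ have the marginal $e$ on $A$. Therefore
\begin{equation}
\tr_C\Omega'=J_S+5\theta\,\Id_A\otimes\sigma,\qquad\tr_S\Omega'=J_C+5\theta\,\Id/d .
\end{equation}
Thus $\Omega'/(1+5\theta)$ is a joint channel whose marginals are exactly Eq.~\eqref{eq:target} and $\cD_\lambda$.

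For statement 2 we need a measurement $\{M_z\}$ on $A$ with
\begin{equation}\label{eq:norm}
\sum_z|\tr(M_zX)|\ge\|X\|_2/4\qquad\text{for all Hermitian }X .
\end{equation}
It exists by the standard fourth-moment argument \cite{MWW}, which we recall. For the uniform rank-one measurement, the left-hand side is $\E|\sum_i\chi_i\zeta_i|$, where the $\chi_i$ are the eigenvalues of $X$ and the $\zeta_i$ are independent exponential variables of mean one. The difference of two independent copies of this sum has second moment $2\|X\|_2^2$ and fourth moment at most $24\|X\|_2^4$. By H\"older's inequality its absolute mean is at least $\|X\|_2/\sqrt3$. The uniform measurement thus has the constant $1/\sqrt{12}>1/4$, and a sufficiently fine finite coarse-graining satisfies Eq.~\eqref{eq:norm}.

By duality, every Hermitian $X$ equals $\sum_zf(z)M_z$ for some real $f$ with $|f(z)|\le4\|X\|_2$. Apply this to the components of $\Gamma_\alpha-\Id$ in an orthonormal Hermitian basis of the operators on $S_\alpha$. If $\dim S_\alpha\le\sqrt d$, we obtain Hermitian operators $F_{\alpha z}$ with
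\begin{equation}
\Gamma_\alpha-\Id=\sum_zM_z\otimes F_{\alpha z},\qquad\|F_{\alpha z}\|_2\le4\|\Gamma_\alpha-\Id\|_2\le4(b\sqrt d)^{1/2}\le\theta/2 .
\end{equation}
Put $F_z=\bigoplus_\alpha F_{\alpha z}$ and $c_z=\tr(\sigma F_z)$. From $\tr_S(\sigma\hat\Gamma)=\Id_A$ we get $\sum_zc_zM_z=0$. Since $\|F_z-c_z\Id\|\le\theta\le1-\lambda$, the operators
\begin{equation}
\sigma_z=\sigma^{1/2}\Big[\Id+\frac\lambda{1-\lambda}(F_z-c_z\Id)\Big]\sigma^{1/2}
\end{equation}
are states. The operator in Eq.~\eqref{eq:target} equals $\lambda\Id\otimes\sigma+(1-\lambda)\sum_zM_z\otimes\sigma_z$. The reduction is therefore a post-processing of the measurement with effects $\lambda\Id$ and $(1-\lambda)M_z^{\mathsf T}$, which does not depend on the reduction.

This measurement is compatible with $\cD_\lambda$. With probability $\lambda$ we pass on the input, and otherwise we measure $\{M_z^{\mathsf T}\}$ and output $\Id/d$.
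\end{proof}

We can now state the second main result.

\begin{theorem}\label{th:robust}
There is a universal constant $d_0$ such that the following holds for all $n\ge2$, all $d\ge d_0$, and all $D$ sufficiently large in terms of $d$. There is an instrument $\cI$, with input dimension $d$ and output dimension $D$, that has the following properties.

1.~The robustness of $n$ copies of $\cI$ satisfies $R(\cI,\dots,\cI)\ge n-1-70\,n^2d^{-1/14}$.

2.~The induced measurement and channel of $\cI$ are constant.

3.~Any family consisting of $\cI$ itself, $n-1$ of its $(D/d^2)$-reductions, and finitely many of its $\sqrt d$-reductions is compatible.
\end{theorem}

\begin{proof}
Let $\Psi=\Phi\circ\cD_{\lambda^n}$, and let $\cI$ be its padded version. Example~\ref{ex:pad} gives statement 2, and allows us to prove the other two statements for $\Psi$.

For statement 1, note that the Choi operator of $\Psi$ dominates $\lambda^{n+1}\Gamma/D$. Let $\Omega$ be a joint channel that attains $R$, and let $P_i=P_{AB_i}$. The norm of $\sum_iP_i$ equals that of the block matrix $(P_iP_j)_{i,j}$, which is at most $1+60(n-1)\theta$ by Eq.~\eqref{eq:overlap}. Since $\tr\Omega=d$ and $\tr(P\Gamma)/D=d$,
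\begin{equation}
\frac{n\lambda^{n+1}}{1+R}\le\frac1d\sum_i\tr(P_i\Omega)\le1+60n\theta .
\end{equation}
Using $\lambda\ge1-6\theta$, we obtain $1+R\ge n[1-6(n+1)\theta-60n\theta]\ge n-70n^2\theta$.

For statement 3, write the $n-1$ large reductions as $\cR_i\circ\cD_{\lambda^n}$, where $\cR_1,\dots,\cR_{n-1}$ are reductions of $\Phi$. Let $\cR_n$ be the measurement of Proposition~\ref{prop:gentle}. Each $\cR_i$ has a joint instrument with $\cD_\lambda$. Run these $n$ joint instruments in sequence, feeding the depolarised output of each into the next. This jointly implements
\begin{equation}
\cR_1,\quad\cR_2\circ\cD_\lambda,\quad\dots,\quad\cR_n\circ\cD_{\lambda^{n-1}},\quad\cD_{\lambda^n}.
\end{equation}
Keep the outcome and output of the $i$th device with probability $\lambda^{n-i+1}$, and otherwise replace them by those of $\cR_i$ applied to $\Id/d$. This turns that device into $\cR_i\circ\cD_{\lambda^n}$. Applying $\Phi$ to the last output gives $\Psi$. Finally, the outcome of $\cR_n\circ\cD_{\lambda^n}$ is classical, so it can be copied and post-processed into any number of $\sqrt d$-reductions of $\Psi$.
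\end{proof}

In particular, all measurements performed after $\Psi$ have a common parent. Thus $\Psi$ is incompatibility breaking in the sense of Ref.~\cite{IB}, while its robustness with itself approaches the maximum as $d$ grows.

For $n=2$, we reach $R\ge1-\varepsilon$ with $d=O(\varepsilon^{-14})$. The input then has $O(\log1/\varepsilon)$ qubits, and compatibility is restored by the loss of any $2\log_2d=O(\log1/\varepsilon)$ output qubits, however the output is processed beforehand. Neither order can be improved.

\begin{proposition}\label{prop:opt}
Let $\cI$ have input dimension $d$ and output dimension $D$, and suppose that it is compatible with each of its $r$-reductions, where $r$ is a positive integer. If $R(\cI,\cI)\ge1-\varepsilon$, then both $d$ and $\lceil D/r\rceil$ are at least $2/\varepsilon-1$.
\end{proposition}

\begin{proof}
Split the output into $L=\lceil D/r\rceil$ orthogonal subspaces of dimension at most $r$. Let $\cI'$ be $\cI$ followed by the pinching onto these subspaces. It is a post-processing of an $r$-reduction, and hence compatible with $\cI$. By the pinching inequality, its Choi operators dominate $J_x/L$. Averaging joint instruments for $(\cI,\cI')$ and $(\cI',\cI)$ gives marginals that dominate $\frac12(1+1/L)J_x$. Hence $R\le1-2/(L+1)$.

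The optimal symmetric cloner has depolarising marginals with entanglement fidelity $\frac12(1+1/d)$ \cite{Werner}. Applying $\cI$ to both clones gives marginals that dominate $\frac12(1+1/d)J_x$. Hence also $R\le1-2/(d+1)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Mitra and Farkas showed that parallel compatibility implies the compatibility of the induced measurements and channels. We have shown that it cannot be recovered from these conditions, even when they are supplemented by all compressions of the outputs. For a qubit input, incompatibility can depend on every single output dimension. Incompatibility within $\varepsilon$ of the maximum can be destroyed by every loss of $O(\log1/\varepsilon)$ output qubits, and this order is optimal.

These statements concern the compatibility of the reduced devices. They are consistent with the detection of incompatibility by trusted, informationally complete measurements \cite{CHMT}, where the statistics are used to evaluate a witness on the full output.

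Three questions remain open. Theorem~\ref{th:exact} does not cover two qubit outputs, where our uniqueness argument fails at spin $\ell=2$. The proof of Theorem~\ref{th:robust} is probabilistic, and an explicit family would be of interest. Last, the optimal constants in front of $\log1/\varepsilon$ lie between those of Theorem~\ref{th:robust} and Proposition~\ref{prop:opt}, and we have not determined them.

\begin{thebibliography}{99}

\bibitem{HMZ} T.~Heinosaari, T.~Miyadera, and M.~Ziman, An invitation to quantum incompatibility, J.~Phys.~A \textbf{49}, 123001 (2016).

\bibitem{HM} T.~Heinosaari and T.~Miyadera, Incompatibility of quantum channels, J.~Phys.~A \textbf{50}, 135302 (2017).

\bibitem{MF1} A.~Mitra and M.~Farkas, On the compatibility of quantum instruments, arXiv:2110.00932; Phys.~Rev.~A \textbf{105}, 052202 (2022).

\bibitem{LS} L.~Lepp\"aj\"arvi and M.~Sedl\'ak, Incompatibility of quantum instruments, Quantum \textbf{8}, 1246 (2024).

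\bibitem{MF2} A.~Mitra and M.~Farkas, Characterizing and quantifying the incompatibility of quantum instruments, Phys.~Rev.~A \textbf{107}, 032217 (2023).

\bibitem{IB} T.~Heinosaari, J.~Kiukas, D.~Reitzner, and J.~Schultz, Incompatibility breaking quantum channels, J.~Phys.~A \textbf{48}, 435301 (2015).

\bibitem{Buscemi} F.~Buscemi, Comparison of quantum statistical models: equivalent conditions for sufficiency, Commun.~Math.~Phys. \textbf{310}, 625 (2012).

\bibitem{Matsumoto} K.~Matsumoto, An example of a quantum statistical model which cannot be mapped to a less informative one by any trace preserving positive map, arXiv:1409.5658.

\bibitem{Uola} R.~Uola \emph{et al.}, Quantum measurement incompatibility in subspaces, Phys.~Rev.~A \textbf{103}, 022203 (2021).

\bibitem{Kim} C.~Kim, Y.~Zhang, E.~Chitambar, M.~Junge, and F.~Leditzky, Compatibility of quantum instruments, arXiv:2609.40266.

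\bibitem{HLW} P.~Hayden, D.~W.~Leung, and A.~Winter, Aspects of generic entanglement, Commun.~Math.~Phys. \textbf{265}, 95 (2006).

\bibitem{Wolff} L.~H.~Wolff, M.~Christandl, B.~Durhuus, C.~Hirche, and A.~Winter, Incompressible quantum information, arXiv:2611.28361.

\bibitem{AS} G.~Aubrun and S.~J.~Szarek, \emph{Alice and Bob Meet Banach} (American Mathematical Society, 2017).

\bibitem{HT2} U.~Haagerup and S.~Thorbj{\o}rnsen, Random matrices with complex Gaussian entries, Expo.~Math. \textbf{21}, 293 (2003).

\bibitem{HT1} U.~Haagerup and S.~Thorbj{\o}rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, Doc.~Math. \textbf{4}, 341 (1999).

\bibitem{pad} A.~Ambainis, M.~Mosca, A.~Tapp, and R.~de~Wolf, Private quantum channels, in \emph{Proc.~41st FOCS} (2000), p.~547.

\bibitem{CHMT} C.~Carmeli, T.~Heinosaari, T.~Miyadera, and A.~Toigo, Witnessing incompatibility of quantum channels, J.~Math.~Phys. \textbf{60}, 122202 (2019).

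\bibitem{LM} E.~Lieb and D.~Mattis, Ordering energy levels of interacting spin systems, J.~Math.~Phys. \textbf{3}, 749 (1962).

\bibitem{Pisier} G.~Pisier, Quantum expanders and geometry of operator spaces, J.~Eur.~Math.~Soc. \textbf{16}, 1183 (2014).

\bibitem{FC} C.~A.~Fuchs and C.~M.~Caves, Mathematical techniques for quantum communication theory, Open Syst.~Inf.~Dyn. \textbf{3}, 345 (1995).

\bibitem{MWW} W.~Matthews, S.~Wehner, and A.~Winter, Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding, Commun.~Math.~Phys. \textbf{291}, 813 (2009).

\bibitem{Werner} R.~F.~Werner, Optimal cloning of pure states, Phys.~Rev.~A \textbf{58}, 1827 (1998).

\end{thebibliography}

\end{document}
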